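\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Optimal decay structure]
{Optimal decay structure for symmetric hyperbolic systems with
non-symmetric relaxation and its classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the decay structure of linear symmetric hyperbolic systems
with an arbitrary nonnegative relaxation matrix in any space dimension
$n$. Ueda, Duan and Kawashima gave a sufficient condition for decay at
the rate $|\xi|^{2p}/(1+|\xi|^2)^q$ with $(p,q)=(1,2)$. We give a
necessary and sufficient condition for every $(p,q)$, and we show that a
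Kalman rank condition alone produces an optimal pair $(p,q)$ and
two-sided decay estimates. The optimal pairs are then classified. They
are exactly the pairs with $1\le p\le q$ that are integral if $n=1$ and
rational if $n\ge2$. For fixed $n$, the largest loss of regularity among
systems of $m$ equations has the exact order $m^{n+1}$. As an application
we find the optimal type of a family of Timoshenko--Cattaneo models of
arbitrary size.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the large-time behavior of solutions $u=u(t,x)\in\R^m$,
$t>0$, $x\in\R^n$, to the Cauchy problem
\begin{equation}\label{sys}
A^0u_t+\sum_{j=1}^nA^ju_{x_j}+Lu=0,\qquad u|_{t=0}=u_0,
\end{equation}
with real constant $m\times m$ coefficients. We write
$A(\xi)=\sum_{j=1}^n\xi_jA^j$, and $L_1$, $L_2$ for the symmetric and
skew-symmetric parts of $L$. The standing assumption is the following.

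\medskip\noindent
{\bf Condition (A):}\ \ The matrices $A^0,\dots,A^n$ are symmetric,
$A^0>0$, $L_1\ge0$ and $\Ker(L)\ne\{0\}$.
\medskip

Let $0<p\le q$. The system is \emph{uniformly dissipative of type
$(p,q)$} if all roots of $\det(\lambda A^0+iA(\xi)+L)=0$ satisfy
\[
\re\lambda\le-c\rho_{p,q}(\xi),\qquad
\rho_{p,q}(\xi):=|\xi|^{2p}/(1+|\xi|^2)^q .
\]
This notion comes from \cite{UDK}, where $p$ and $q$ are integers. It
will be essential here to allow other values. The corresponding
estimates for solutions are
\begin{gather}
|\hat u(t,\xi)|\le Ce^{-c\rho_{p,q}(\xi)t}|\hat u_0(\xi)|,\label{point}\\
\|\partial_x^ku(t)\|_{L^2}\le C(1+t)^{-\frac{n+2k}{4p}}\|u_0\|_{L^1}
+C(1+t)^{-\frac{\ell}{2(q-p)}}\|\partial_x^{k+\ell}u_0\|_{L^2}.
\label{decay}
\end{gather}
For $q=p$ the last term of \eqref{decay} is to be read as
$Ce^{-ct}\|\partial_x^ku_0\|_{L^2}$. Thus $q-p$ measures the loss of
regularity.

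For symmetric $L$, the work of Umeda, Kawashima and Shizuta
\cite{UKS,SK} shows that the absence of undamped modes with $\xi\neq0$
is equivalent to type $(1,1)$. Beauchard and Zuazua \cite{BZ} identified
this property with a Kalman rank condition. For non-symmetric $L$, Ueda,
Duan and Kawashima \cite{UDK} used the two conditions below, required
for all $\omega\in S^{n-1}$. The second combines their (S) and (S)$_1$.
The subscripts $1$ and $2$ again denote symmetric and skew-symmetric
parts.

\medskip\noindent
{\bf Condition (K):}\ \ For some smooth, odd, real matrix $K(\omega)$,
the product $K(\omega)A^0$ is skew-symmetric and
$(K(\omega)A(\omega))_1>0$ on $\Ker(L)$.

\medskip\noindent
{\bf Condition (S):}\ \ For some real matrix $S$, the product $SA^0$ is
symmetric, $(SL)_1+L_1$ is nonnegative with kernel $\Ker(L)$, and
$i(SA(\omega))_2\ge0$ on $\Ker(L_1)$.

\begin{thm}[Decay of type $(1,2)$, \cite{UDK}]\label{old}
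Conditions {\rm(A)}, {\rm(K)} and {\rm(S)} imply \eqref{point} and
\eqref{decay} with $(p,q)=(1,2)$.
\end{thm}

Several later works go beyond this theorem. Models of other types were
treated in \cite{MK,UDK2}, and further sufficient conditions were given
in \cite{UDK3,Mo}. Ueda \cite{U18} characterized the absence of undamped
modes by a frequency-dependent rank condition; see also the survey
\cite{U23}. Maekawa and Ueda \cite{MU} used the resolvent to
characterize uniform dissipativity algebraically up to order one, that
is, when $p$ and $q-p$ are at most one. For $n=1$, Crin-Barat, Liverani,
Shou and Zuazua \cite{CLSZ} derived decay with some integer exponents
from the rank condition. They point out that these exponents need not be
sharp, and they improve them by an algorithm under additional structural
assumptions.

The purpose of this paper is to find the optimal decay with no
restriction on the type or on the dimension. We obtain the following.
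\begin{itemize}
\item For every $(p,q)$, each of \eqref{point} and \eqref{decay} is
equivalent to one inequality for an explicit rational function of $\xi$.
\item In every dimension, the rank condition implies uniform
dissipativity, and there is an optimal type. For $n=1$ it is read off
from two polynomials.
\item All optimal types are determined. For $n\ge2$ the loss can be any
nonnegative rational number, and it can be invisible on every ray in
the Fourier space.
\item For fixed $n$, the worst exponents for $m$ equations are of order
$m^{n+1}$.
\end{itemize}
The first item rests on classical tools: the Hautus test \cite{Ha},
Lyapunov's operator, and a uniform bound of Kreiss type \cite{Kr}. To
our knowledge the resulting criterion for general $(p,q)$ and the other
three items are new.

Section 2 states the results. Section 3 proves the pointwise bounds, and
Section 4 proves the equivalences and the optimal decay estimates. The
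classification occupies Sections 5 and 6. Section 7 deals with
constraints, and Section 8 contains the applications.

\smallskip\noindent
{\bf Notations.}\ \ We denote by $\langle\cdot,\cdot\rangle$ the
Hermitian product, by $\|\cdot\|$ the operator norm of a matrix, and by
$\partial_x^k$ the collection of derivatives of order $k$. Positive
constants $c,C$ do not depend on $t$, $\xi$ or $u_0$, and $f\asymp g$
means $cg\le f\le Cg$. We put $r=|\xi|$ and $\omega=\xi/r$. For a
polynomial in one variable, $\ord$ is its order of vanishing at $0$.

\section{Decay structure}

Taking $(A^0)^{1/2}u$ as the unknown, we assume from now on that
$A^0=I$. Then $\hat u_t+M(\xi)\hat u=0$, where
\[
M(\xi)=iH(\xi)+B,\qquad H(\xi)=A(\xi)-iL_2=H(\xi)^*,\qquad B=L_1\ge0 .
\]
Let $\lambda_1,\dots,\lambda_m$ be the eigenvalues of $M(\xi)$, and put
\[
\sigma(\xi)=\min_j\re\lambda_j,\qquad
\sigma_*(r)=\min_{|\xi|=r}\sigma(\xi).
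\]
We have $0\le\re\lambda_j\le\|B\|$, and type $(p,q)$ means
$\sigma\ge c\rho_{p,q}$.

We compare $\sigma$ with two quantities which do not involve the
eigenvalues. The first is
\begin{equation}\label{kappa}
\kappa(\xi)=\inf\big\{\langle B\phi,\phi\rangle+|g|^2\,;\
(H(\xi)-\mu)\phi=B^{1/2}g,\ \mu\in\R,\ |\phi|=1\big\},
\end{equation}
where $\phi,g\in\C^m$. Note that $\phi$ must solve the undamped
components of the eigenvalue equation exactly. For the second, expand
\begin{equation}\label{Phi}
\det\big(sI+M(\xi)\otimes I+I\otimes\overline{M(\xi)}\big)
=\Phi_0(\xi)+\Phi_1(\xi)s+\cdots .
\end{equation}
The coefficients are polynomials in $\xi$. We set
\[
\eta(\xi)=\Phi_0(\xi)/\Phi_1(\xi)\ \text{ if }\Phi_0(\xi)\neq0,\qquad
\eta(\xi)=0\ \text{ otherwise}.
\]
We shall see that $\eta$ is well defined and nonnegative.

\begin{thm}[Two-sided pointwise estimate]\label{T1}
Under {\rm(A)}, for all $\xi\in\R^n$ and $t\ge0$,
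\begin{gather}
\kappa(\xi)\le\sigma(\xi)\le m\kappa(\xi),\qquad
\eta(\xi)\le2\sigma(\xi)\le m^2\eta(\xi),\label{comp}\\
e^{-\sigma(\xi)t}\le\|e^{-tM(\xi)}\|\le3^{m-1}e^{-\sigma(\xi)t/2}.
\label{semi}
\end{gather}
\end{thm}

We now formulate two structural conditions. The second is the rank
condition of \cite{U18,CLSZ}.

\medskip\noindent
{\bf Condition (H)$_{p,q}$:}\ \ There is $c>0$ such that
$\kappa\ge c\rho_{p,q}$ on $\R^n$.

\medskip\noindent
{\bf Condition (R):}\ \ For each $\xi\neq0$, the matrix with block rows
$B$, $BH(\xi)$, \dots, $BH(\xi)^{m-1}$ has rank $m$.

\begin{thm}[Decay property of type $(p,q)$]\label{T2}
Assume {\rm(A)} and let $0<p\le q$. The following are equivalent.
\begin{itemize}
\item[(i)] Condition {\rm(H)$_{p,q}$} holds.
\item[(ii)] $\eta\ge c\rho_{p,q}$ on $\R^n$ for some $c>0$.
\item[(iii)] The system is uniformly dissipative of type $(p,q)$.
\item[(iv)] The estimate \eqref{point} holds for all solutions.
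\item[(v)] For all integers $k,\ell\ge0$, the estimate \eqref{decay}
holds for all $u_0\in H^{k+\ell}\cap L^1$.
\end{itemize}
\end{thm}

\begin{remark}
For $(p,q)=(1,2)$ this describes exactly when the conclusion of Theorem
\ref{old} holds. The hypotheses of that theorem are not necessary. If
$L\phi=i\mu\phi$ with $\mu\in\R$, then
$\re\langle(S+I)L\phi,\phi\rangle=0$, so (S) forces $L\phi=0$. Hence (S)
fails for the real form of $w_t+z_x+iw=0$, $z_t+w_x+(1+i)z=0$. Yet
$e^{it}(w,z)$ solves the damped wave system, which has type $(1,1)$.
\end{remark}

Let $u^{\rm lo}$ and $u^{\rm hi}$ be the parts of $u$ with frequencies
$|\xi|\le1$ and $|\xi|>1$.

\begin{thm}[Optimal decay property]\label{T3}
Assume {\rm(A)}. The system is uniformly dissipative of some type if and
only if {\rm(R)} holds. In that case the following are true.

{\rm(i)} There are rational numbers $1\le p_*\le q_*$ such that the
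system is of type $(p,q)$ exactly when $p\ge p_*$ and $q-p\ge q_*-p_*$.

{\rm(ii)} If $n=1$, then $p_*$ and $q_*$ are integers, and
\[
2p_*=\ord\Phi_0-\ord\Phi_1,\qquad 2(q_*-p_*)=\deg\Phi_1-\deg\Phi_0 .
\]

{\rm(iii)} For each $k\geq 0$ there are a rational number
$\gamma_k\ge(n+2k)/(4p_*)$ and an integer $\nu_k\ge0$ such that, for
$t\ge2$,
\begin{align}
\sup_{\|u_0\|_{L^1}=1}\|\partial_x^ku^{\rm lo}(t)\|_{L^2}
&\asymp t^{-\gamma_k}(\log t)^{\nu_k/2},\label{lo}\\
\sup_{\|\partial_x^{k+\ell}u_0\|_{L^2}=1}
\|\partial_x^ku^{\rm hi}(t)\|_{L^2}
&\asymp t^{-\frac{\ell}{2(q_*-p_*)}}\quad\text{if }q_*>p_*.\label{hi}
\end{align}
For $n=1$ we have $\gamma_k=(1+2k)/(4p_*)$ and $\nu_k=0$.
\end{thm}

We call $(p_*,q_*)$ the \emph{optimal type}. The next two theorems
concern the class of all systems satisfying (A) and (R).

\begin{thm}[Classification of the optimal types]\label{T4}
Fix $n$ and let $m$ vary. The set of optimal types is
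\[
\{(p,q)\in\mathbb Z^2;\ 1\le p\le q\}\ \text{ if }n=1,\qquad
\{(p,q)\in\mathbb Q^2;\ 1\le p\le q\}\ \text{ if }n\ge2 .
\]
For $n\ge2$, each of these types is realized by a system with
$\inf_{r\ge1}\sigma(r\omega)>0$ for every $\omega\in S^{n-1}$.
\end{thm}

In particular, expanding the eigenvalues as $r\to\infty$ with $\omega$
fixed can miss an arbitrarily large loss of regularity.

\begin{thm}[Largest exponents for $m$ equations]\label{T5}
\

{\rm(i)} Every system satisfies $q_*\le(4m)^{n+1}$. If $n=1$, then
$q_*\le m(m-1)/2$.

{\rm(ii)} Put $d=(m/(16n))^{n+1}$. For each $m\ge40n$ there is a system
with $p_*\ge d$, and there is a system with $q_*-p_*\ge d$. For $n=1$
and $m\ge9$ the same holds with $d=(m-6)^2/4$.
\end{thm}

By comparison, the exponents of the models in \cite{UDK2} grow linearly
in $m$. Theorem \ref{T5} settles the order of growth. We do not
determine the leading constant, which for $n=1$ is confined between
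$1/4$ and $1/2$.

We end this section with the standard passage from \eqref{point} to
\eqref{decay}, following \cite{UKS,UDK}.

\begin{proof}[Proof of {\rm(iv)$\Rightarrow$(v)} in Theorem \ref{T2}]
By Plancherel's theorem and \eqref{point},
\begin{align*}
\|\partial_x^ku(t)\|_{L^2}^2\le{}&
C\|u_0\|_{L^1}^2\int_{|\xi|\le1}|\xi|^{2k}e^{-c|\xi|^{2p}t}\,d\xi\\
&+C\|\partial_x^{k+\ell}u_0\|_{L^2}^2\,
\sup_{r\ge1}r^{-2\ell}e^{-cr^{-2(q-p)}t}.
\end{align*}
The integral is at most $C(1+t)^{-(n+2k)/(2p)}$. The supremum is at most
$C(1+t)^{-\ell/(q-p)}$ if $q>p$, and it equals $e^{-ct}$ if $q=p$ and
$\ell=0$.
\end{proof}

\section{Energy method in the Fourier space}

In this section we prove Theorem \ref{T1}. We fix $\xi$ and use only
that $M=iH+B$ with $H=H^*$ and $B=B^*\ge0$. The theorem therefore
applies to every complex matrix of this form. The existence of a bound
like \eqref{semi} with constants depending only on $m$ is classical in
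nature (compare \cite{Kr,DS}); we give a direct energy proof.

\begin{proof}[Proof of \eqref{semi}]
The lower bound follows by applying $e^{-tM}$ to an eigenvector. For the
upper bound, choose an orthonormal basis in which $M$ is upper
triangular. Its Hermitian part $B=(b_{jk})$ satisfies $b_{jj}\ge\sigma$,
and $M_{jk}=2b_{jk}$ for $j<k$. Let
$D=\operatorname{diag}(d_1,\dots,d_m)$ with $d_j=9^{j-1}$. The Hermitian
part of $DM$ has entries $d_{\min(j,k)}b_{jk}$. Hence it equals
\[
D^{1/2}(\Gamma\circ B)D^{1/2},\qquad\Gamma=(3^{-|j-k|}),
\]
where $\circ$ is the entrywise product. The Toeplitz matrix $\Gamma$ has
the symbol $\frac89|1-e^{i\theta}/3|^{-2}\ge\frac12$, so
$\Gamma\ge\frac12I$. By the Schur product theorem,
$(\Gamma-\frac12I)\circ B\ge0$, and thus
$\Gamma\circ B\ge\frac\sigma2I$. Consequently
$E=\langle D\hat u,\hat u\rangle$ satisfies
\[
\frac{d}{dt}E+\sigma E\le0,\qquad
|\hat u|^2\le E\le9^{m-1}|\hat u|^2 .
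\]
This gives \eqref{semi}.
\end{proof}

\begin{proof}[Proof of \eqref{comp}]
If $M\phi=i\mu\phi$ with $\mu$ real, then
$\langle B\phi,\phi\rangle=0$, so that $B\phi=0$ and $H\phi=\mu\phi$.
The converse is obvious. Therefore
\begin{equation}\label{hautus}
\sigma=0\iff\Ker(B)\text{ contains an eigenvector of }H .
\end{equation}
The determinant \eqref{Phi} equals
$\prod_{j,k}(s+\lambda_j+\bar\lambda_k)$. Thus $\sigma=0$ implies
$\kappa=\eta=0$, and we may assume $\sigma>0$.

Logarithmic differentiation at $s=0$ gives
\begin{equation}\label{sum}
\frac1\eta=\frac{\Phi_1}{\Phi_0}
=\sum_{j,k}\frac1{\lambda_j+\bar\lambda_k}.
\end{equation}
The sum is real. Each term has positive real part and modulus at most
$1/(2\sigma)$, and one term equals $1/(2\sigma)$. This proves the
inequalities for $\eta$.

For $\mu\in\R$ let $\mathcal R=(M-i\mu)^{-1}$ and
\[
W(\mu)=\tfrac12(\mathcal R+\mathcal R^*)=\mathcal RB\mathcal R^*\ge0 .
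\]
Then $\|W\|\le\operatorname{tr}W=\sum_j\re(\lambda_j-i\mu)^{-1}\le
m/\sigma$. If $\sigma+i\mu$ is an eigenvalue of $M$, then $1/\sigma$ is
an eigenvalue of $\mathcal R$, and so $\|W(\mu)\|\ge1/\sigma$. It
remains to show that $1/\kappa=\sup_\mu\|W(\mu)\|$.

Substitute $f=B^{1/2}\phi+ig$. The equation $(H-\mu)\phi=B^{1/2}g$
becomes $\phi=\mathcal RB^{1/2}f$, where $f\in\C^m$ is arbitrary. Since
$\langle g,B^{1/2}\phi\rangle=\langle(H-\mu)\phi,\phi\rangle$ is real,
we have $|f|^2=\langle B\phi,\phi\rangle+|g|^2$. Hence
$1/\kappa=\sup_\mu\|\mathcal RB^{1/2}\|^2=\sup_\mu\|W(\mu)\|$.
\end{proof}

Taking $g=0$ in \eqref{kappa}, we obtain a bound which will be used
several times:
\begin{equation}\label{test}
\sigma\le m\,\langle B\phi,\phi\rangle/|\phi|^2\quad
\text{for every eigenvector $\phi$ of $H$.}
\end{equation}

\section{Relation between structural conditions}

Here we prove Theorems \ref{T2} and \ref{T3}. We use the
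Tarski--Seidenberg theorem in the way familiar from H\"ormander's theory
of constant coefficient operators. By that theorem, an infimum over a
semialgebraic family is a semialgebraic function of the parameters.
Moreover, a positive semialgebraic function on $(0,\infty)$ is
asymptotic to $cr^a$ with $c>0$ and $a\in\mathbb Q$ at each of the two
ends; see \cite[Appendix A.2]{Ho}.

\begin{proof}[Proof of Theorem \ref{T3}]
By the Cayley--Hamilton theorem, the kernel of the matrix in (R) is the
largest $H(\xi)$-invariant subspace of $\Ker(B)$. In view of
\eqref{hautus}, (R) thus means that $\sigma(\xi)>0$ for $\xi\ne0$. In
particular it is necessary for uniform dissipativity.

Assume (R). The function $\sigma$ is continuous, bounded and
semialgebraic. So is $\sigma_*$, which is also positive on $(0,\infty)$.
Hence there are rational numbers $0\le p_*\le q_*$ with
\begin{equation}\label{star}
\sigma_*(r)\asymp r^{2p_*}/(1+r^2)^{q_*}\qquad(r>0).
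\end{equation}
For fixed $\omega$, the function $\eta(\tau\omega)$ is rational and
positive for $\tau\in\R\setminus\{0\}$. Its orders at $0$ and $\infty$
are therefore even integers. The order at $0$ is positive, because
$\eta\asymp\sigma$ and $\sigma(0)=0$ by (A). Thus $p_*\ge1$, and (i)
follows from \eqref{star}. Since $M(-\xi)=\overline{M(\xi)}$, the
function $\sigma$ is even. For $n=1$ we get
$\sigma_*(|\xi|)=\sigma(\xi)\asymp\eta(\xi)$, which proves (ii).

The left side of \eqref{hi} is comparable to
$\sup_{|\xi|>1}|\xi|^{-\ell}\|e^{-tM(\xi)}\|$. So \eqref{hi} follows
from \eqref{semi} and \eqref{star}; for the lower bound take
$r^{2(q_*-p_*)}=t$.

For \eqref{lo}, put
$J(t)=\int_{|\xi|\le1}|\xi|^{2k}e^{-\sigma(\xi)t}d\xi$. By \eqref{semi},
the square of the left side of \eqref{lo} is at most $CJ(t)$. It is at
least $cJ(2t)$: take for $u_0$ a Gaussian times each coordinate vector
$e_j$, and use $\sum_j|e^{-tM}e_j|^2\ge e^{-2\sigma t}$. Now
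\[
J(t)=\int_0^\infty e^{-s}V(s/t)\,ds,\qquad
V(\epsilon)=\int_{|\xi|\le1,\ \sigma(\xi)\le\epsilon}|\xi|^{2k}d\xi .
\]
The function $V$ is the volume of the fibers of a semialgebraic family
of bounded subsets of $\R^{n+1}$. By the theorem of Comte, Lion and
Rolin \cite{CLR}, such a volume is a polynomial in globally subanalytic
functions of $\epsilon$ and their logarithms. These functions have
convergent Puiseux expansions at $0^+$, and $V>0$ since $\sigma(0)=0$.
Hence $V(\epsilon)\asymp\epsilon^{2\gamma_k}|\log\epsilon|^{\nu_k}$ for
$0<\epsilon\le1/2$, with $\gamma_k\in\mathbb Q$ and an integer
$\nu_k\ge0$. By \eqref{star},
$V(\epsilon)\le C\epsilon^{(n+2k)/(2p_*)}$, and for $n=1$ the reverse
inequality also holds for small $\epsilon$. This gives the assertions on
$\gamma_k$ and $\nu_k$. As $V$ is bounded, we conclude that
$J(t)\asymp t^{-2\gamma_k}(\log t)^{\nu_k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
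Statements (i)--(iv) are equivalent by Theorem \ref{T1}, and
(iv)$\Rightarrow$(v) was proved in Section 2. Assume (v). It extends to
complex data, since the system is real.

Let $r>0$, $t\ge\max\{1,1/r\}$ and $t\sigma_*(r)\le1$. Choose $\xi_0$
with $|\xi_0|=r$ and a unit eigenvector $\phi$ of $M(\xi_0)$ whose
eigenvalue has real part $\sigma_*(r)$. The semigroups are contractions,
so Duhamel's formula gives
$\|e^{-tM(\xi)}-e^{-tM(\xi_0)}\|\le Ct|\xi-\xi_0|$. Thus
$|e^{-tM(\xi)}\phi|\ge1/4$ for $|\xi-\xi_0|\le\delta:=c_0/t$, where
$c_0\le1/2$ is a small constant. Fix a nonzero smooth function $\chi$
supported in the unit ball and take
\[
\hat u_0(\xi)=\delta^{-n/2}\chi((\xi-\xi_0)/\delta)\,\phi .
\]
Since $\delta\le r/2$, we have $\|\partial_x^ku(t)\|_{L^2}\ge cr^k$,
$\|\partial_x^ju_0\|_{L^2}\le Cr^j$ and $\|u_0\|_{L^1}\le Ct^{n/2}$. So
\eqref{decay} with $\ell=1$ yields
\begin{equation}\label{packet}
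1\le C_kr^{-k}t^{\frac n2-\frac k{2p}}+C_kr\,t^{-\frac1{2(q-p)}},
\end{equation}
where the last term is $C_ke^{-ct}$ if $q=p$.

If $\sigma_*(r)=0$ for some $r>0$, we take $k>np$ and let $t\to\infty$,
which contradicts \eqref{packet}. Hence (R) and \eqref{star} hold. Now
put $t=1/\sigma_*(r)$. If $p<p_*$, we choose $k$ with
$k(p_*/p-1)>np_*$ and let $r\to0$; this is allowed because $p_*\ge1$. If
$q-p<q_*-p_*$, we choose $k>np$ and let $r\to\infty$. In both cases the
right side of \eqref{packet} tends to zero. Therefore $p\ge p_*$ and
$q-p\ge q_*-p_*$, which is (iii).
\end{proof}

\section{Classification of the optimal types}

The necessity in Theorem \ref{T4} is contained in Theorem \ref{T3}. In
this section we construct the required systems.

By a \emph{model} we mean a symbol $M(\xi)=iH(\xi)+B$ with
$H(\xi)=H^0+\sum_j\xi_jH^j$, where $H^0,\dots,H^n$ and $B\ge0$ are real
symmetric. A model defines a real system of twice its size by
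\begin{equation}\label{real}
A^j=\begin{pmatrix}H^j&0\\0&H^j\end{pmatrix}\quad(1\le j\le n),\qquad
L=\begin{pmatrix}B&-H^0\\H^0&B\end{pmatrix}.
\end{equation}
The symbol of \eqref{real} is unitarily equivalent to
$M(\xi)\oplus\overline{M(-\xi)}$. Hence the system has the same
$\sigma_*$ as the model, and it satisfies (A) if $M(0)$ is singular. For
a direct sum, $\sigma$ is the minimum over the summands.

\begin{lem}\label{pencil}
Let $X(\xi)$ be a real rectangular matrix which is affine in $\xi$ and
injective for $\xi\ne0$. Put $s(\xi)=\min_{|u|=1}|X(\xi)u|$. There are
two models which satisfy, for $\xi\neq0$,
\[
{\rm(a)}\ \ \sigma\asymp\min\{1,s^2\},\qquad
{\rm(b)}\ \ \sigma\asymp
\min\Big\{\frac{s^2}{s^2+r^2},\frac{r^2}{1+r^2}\Big\},
\]
respectively. In both, $M(0)$ is singular if $X(0)$ is not injective.
\end{lem}

\begin{proof}
(a) Let $H(u,v)=(X^Tv,Xu)$ and $B(u,v)=(0,v)$. By the singular value
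decomposition, $M$ splits into scalar blocks equal to $1$ and, for each
singular value $\tau$ of $X$, a block with characteristic polynomial
$\lambda^2-\lambda+\tau^2$. For this block the sum \eqref{sum} is
$1/(2\tau^2)+2$. Now apply \eqref{comp}.

(b) Add unknowns $w_1,\dots,w_n$ of the same size as $v$, let $B$ be the
projection onto them, and put
\[
H(u,v,w)=\Big(X^Tv,\ Xu+\sum_j\xi_jw_j,\ \xi_1v,\dots,\xi_nv\Big).
\]
Only $\sum_j\omega_jw_j$ is coupled to $v$. So $M$ splits into scalar
blocks $1$, blocks with polynomial $\lambda^2-\lambda+r^2$ and, for each
singular value $\tau$, a block with polynomial
$f(\lambda)=(\lambda-1)(\lambda^2+\tau^2)+r^2\lambda$. The roots of $f$
are invariant under conjugation and add up to $1$. Hence the sum
\eqref{sum} for this block is
\[
\sum_j\frac1{2\lambda_j}+\sum_j\frac2{1-\lambda_j}
=-\frac{f'(0)}{2f(0)}+\frac{2f'(1)}{f(1)}
=\frac{\tau^2+r^2}{2\tau^2}+\frac{2(1+\tau^2+r^2)}{r^2}.
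\]
Since $s\le\tau\le C(1+r)$ and $\tau=s$ occurs, (b) follows. Finally, a
vector $u\in\Ker X(0)$, completed by zeros, lies in $\Ker M(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\alpha=p$ and $\beta=q-p$. It suffices to find one model with
$M(0)$ singular and
\begin{equation}\label{goal1}
\sigma_*(r)\asymp\min\{1,r^{2\alpha}\},
\end{equation}
and, if $\beta>0$, a second model with
\begin{equation}\label{goal2}
\sigma_*(r)\ge cr^2\quad(r\le1),\qquad
\sigma_*(r)\asymp r^{-2\beta}\quad(r\ge1).
\end{equation}
Their direct sum has optimal type $(p,q)$.

\smallskip\noindent
{\bf Step 1: $n=1$.}\ \ Let $Z$ be a nilpotent Jordan block. The Neumann
series gives
\begin{equation}\label{jordan}
\|(I-\tau Z)^{-1}\|\asymp(1+|\tau|)^k\quad\text{if $Z$ has size }k+1 .
\end{equation}
Hence Lemma \ref{pencil}(a) gives \eqref{goal1} for $X=\xi I-Z$ of size
$\alpha$, and \eqref{goal2} for $X=I-\xi Z$ of size $\beta+1$.

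\smallskip\noindent
{\bf Step 2: $n=2$, low frequencies.}\ \ For $u=(u_0,\dots,u_N)$ define
\[
\Lambda(\xi)u=(\xi_1u_h-\xi_2u_{h-1})_{1\le h\le N}.
\]
For $\xi\ne0$ the kernel is spanned by the vector $e(\omega)$ with
components $e_h=\omega_1^{N-h}\omega_2^h$. Write $u=ze(\omega)+\tilde u$
with $\tilde u\perp e(\omega)$. By compactness of $S^1$, we have
$|e(\omega)|\asymp1$ and $|\Lambda(\xi)u|\asymp r|\tilde u|$.

Let $\alpha=a/b$ with integers $a\ge b\ge1$. Take $N=a$ and
\[
X(\xi)u=\big(\Lambda(\xi)u,\ u_b-\xi_1u_0,\ \xi_1u_a,\ \xi_2u_a\big).
\]
Then $X(0)$ is not injective. For $\xi\ne0$, a nonzero solution of
$\Lambda u=0$, $u_a=0$ requires $\omega_2=0$, and then $u_b=0$ and
$\xi_1u_0\neq0$. So both $X(\xi)$ and its homogeneous part of degree one
are injective for $\xi\ne0$. It follows that $s\ge cr$ for $r\ge1$. For
$r\le1$,
\begin{align*}
|Xu|&\ge cr\big(|\tilde u|+|u_b-\xi_1u_0|+|u_a|\big)\\
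&\ge cr\big\{|\tilde u|+|z|\big(|e_b-\xi_1e_0|+|\omega_2|^a\big)\big\}.
\end{align*}
Fix a small $\epsilon>0$. If $|\omega_2|^b\le\epsilon r$, then
$|e_b-\xi_1e_0|\ge r|\omega_1|^{a+1}-|\omega_2|^b\ge cr\ge cr^\alpha$.
Otherwise $|\omega_2|^a\ge cr^\alpha$. Thus $s\ge cr^{1+\alpha}$. On the
other hand, there is $\omega$ in the first quadrant with
$\omega_2^b=r\omega_1^{b+1}$, and for it
$|Xe(\omega)|=r\omega_2^a\le r^{1+\alpha}$. Lemma \ref{pencil}(b) now
gives \eqref{goal1}.

\smallskip\noindent
{\bf Step 3: $n=2$, high frequencies.}\ \ Choose an integer $k>\beta$
and positive integers $a,b$ with $1/\beta=1/k+b/a$. Let $N=\max\{a,b\}$.
For $u=(u^0,\dots,u^k)$ with $u^j\in\C^{N+1}$, let $X(\xi)u$ have the
components
\[
\Lambda(\xi)u^j,\ u^j_a,\ u^j_N\quad(0\le j\le k),\qquad
u^{j-1}_0-\xi_1u^j_b\quad(1\le j\le k),\qquad u^k_0 .
\]
Write $u^j=z_je(\omega)+\tilde u^j$, and let $s_0(\xi)$ be the minimum
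of $|Xu|/|u|$ on the subspace $\tilde u=0$. Since
$|Xu|\ge cr|\tilde u|$ and $|X\tilde u|\le C(1+r)|\tilde u|$, we have
\begin{equation}\label{s0}
\frac{cr}{1+r}\min\{1,s_0\}\le s\le s_0 .
\end{equation}
Note that $|e_a|+|e_N|\asymp|\omega_2|^a$. Hence $s_0\ge c$ when
$|\omega_2|\ge1/2$. When $|\omega_2|\le1/2$ and $\tilde u=0$, the last
$k+1$ components of $Xu$ form the vector $\omega_1^N(I-\tau Z)z$ with
$\tau=\xi_1(\omega_2/\omega_1)^b$. So \eqref{jordan} gives
\begin{equation}\label{s00}
s_0\asymp|\omega_2|^a+(1+r|\omega_2|^b)^{-k}\qquad(|\omega_2|\le1/2).
\end{equation}
For $r\le1$ we get $s\ge cr$. For large $r$, the increasing and the
decreasing term in \eqref{s00} balance at
$|\omega_2|\asymp r^{-k/(a+bk)}$. Therefore
$\min_{|\xi|=r}s\asymp r^{-ak/(a+bk)}=r^{-\beta}$, and Lemma
\ref{pencil}(a) gives \eqref{goal2}. For each fixed $\omega$, including
those with $\omega_2=0$, the same bounds show that
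$\inf_{r\ge1}s(r\omega)>0$. This proves the last assertion of the
theorem for $n=2$.

\smallskip\noindent
{\bf Step 4: $n\ge3$.}\ \ In Steps 2 and 3, append the components
$\xi_3u,\dots,\xi_nu$ to $X(\xi_1,\xi_2)u$. This adds
$\xi_3^2+\dots+\xi_n^2$ to $s^2$. The order of $\min_{|\xi|=r}s$, the
lower bounds above and the property along rays are all preserved.
\end{proof}

\section{Dependence on the size of the system}

This section proves Theorem \ref{T5}. We use a theorem of
Gwo\'zdziewicz \cite{Gw}: if a real polynomial $F$ of degree $\delta$ on
$\R^N$ has an isolated zero at $x_0$, then
$|F(x)|\ge c|x-x_0|^{(\delta-1)^N+1}$ near $x_0$.

\begin{proof}[Proof of Theorem \ref{T5}\,{\rm(i)}]
Let $n=1$. For $\xi\neq0$,
\[
0<\Phi_0=\prod_j2\re\lambda_j\prod_{j<k}|\lambda_j+\bar\lambda_k|^2
\le C\sigma(\xi)(1+|\xi|)^{m(m-1)} .
\]
Hence $2p_*\le\ord\Phi_0\le\deg\Phi_0\le m(m-1)-2(q_*-p_*)$, as claimed.

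For general $n$, put $D=(4m)^{n+1}$ and
$F(\mu,\xi)=|\det(M(\xi)-i\mu)|^2$. This polynomial on $\R^{n+1}$ has
degree $2m$. By (R) it has finitely many zeros, all with $\xi=0$. The
polynomial $|x|^{4m}F(x/|x|^2)$ has degree at most $4m$ and an isolated
zero at $0$. Applying Gwo\'zdziewicz's theorem to both polynomials, we
find that $F\ge c|\xi|^D$ on bounded sets and that
$F(x)\ge c|x|^{4m-D}$ for large $x$. If $\sigma(\xi)+i\mu$ is an
eigenvalue of $M(\xi)$, then $|\mu|\le C(1+r)$ and
$F(\mu,\xi)\le C\sigma(\xi)^2(1+r)^{2m-2}$. Thus $4p_*\le D$ and
$4(q_*-p_*)\le D$.
\end{proof}

For the lower bound we force the relations
$\theta_{j+1}\approx\theta_j^k$, as in the usual examples of large
{\L}ojasiewicz exponents (see \cite{Ko}). This accounts for a factor
$k^n$. The remaining factor comes from damping through a high-pass
filter in time, a device borrowed from circuit theory.

\begin{lem}\label{slow}
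Let $k,l\ge2$ be integers with $l$ even, and let
$d_0=k^{n-1}(2k-1)(l-1)$. There are two models of size $1+2n(k+l)$ with
$\sigma(\xi)>0$ for $\xi\ne0$, such that $\sigma\le Cr^{2d_0}$ along a
curve tending to $0$ {\rm(Case L)}, and $\sigma\le Cr^{-2d_0}$ along a
curve tending to infinity {\rm(Case H)}, respectively.
\end{lem}

\begin{proof}
{\bf Step 1: the models.}\ \ The unknown $\phi=(u,v,y)$ consists of
scalars $u_0$, $u_{j,h}$, $v_{j,h}$ ($1\le j\le n$, $1\le h\le k$) and
vectors $y_\nu\in\C^l$ ($1\le\nu\le2n$). With $u_{j,0}:=u_0$, put
\[
(Xu)_{j,h}=h(u_{j,h}-\xi_ju_{j,h-1}),\qquad
z_j=u_{j,k},\qquad z_{n+j}=\sum_{h=1}^ku_{j,h}.
\]
In Case H, replace the components with $j=1$ by
$(Xu)_{1,h}=h(\xi_1u_{1,h}-u_{1,h-1})$. We set $\theta=\xi$ in Case L,
and $\theta=(1/\xi_1,\xi_2,\dots,\xi_n)$ in Case H. The kernel of $X$ is
given by $u_{j,h}=\theta_j^hu_0$, except in Case H with $\xi_1=0$, where
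it is the $u_{1,k}$-axis. It is always one-dimensional, so $X^T$ is
injective.

Let $T$ be the $l\times l$ matrix with ones next to the diagonal and
zeros elsewhere. It is invertible because $l$ is even. Define $H$ and
$B$ by their real quadratic forms
\begin{align*}
\phi\cdot H\phi&=2v\cdot Xu+\xi_nu_{n,k}^2
+\sum_\nu(y_\nu+z_\nu e_1)\cdot T^{-1}(y_\nu+z_\nu e_1),\\
\phi\cdot B\phi&=\sum_{j<n}(u_{j+1,1}-u_{j,k})^2+\sum_\nu y_{\nu,l}^2 ,
\end{align*}
where the letter $e$ now denotes coordinate vectors. The equation
$H\phi=\mu\phi$ is equivalent to
\begin{equation}\label{eig}
\begin{gathered}
(I-\mu T)y_\nu=-z_\nu e_1,\qquad Xu=\mu v,\\
X^Tv+\xi_nu_{n,k}e_{n,k}+\mu\sum_\nu y_{\nu,1}\nabla_uz_\nu=\mu u .
\end{gathered}
\end{equation}

\smallskip\noindent
{\bf Step 2: positivity of $\sigma$.}\ \ Let $\xi\ne0$, $B\phi=0$ and
$H\phi=\mu\phi$. By \eqref{hautus} we must show that $\phi=0$.

Suppose $\mu\ne0$. Starting from $y_{\nu,l}=0$ and reading the first
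equation of \eqref{eig} from the last row upward, we get $y_\nu=0$ and
$z_\nu=0$ for all $\nu$. Let $\xi_j\ne0$. Starting from $u_{j,k}=0$, the
rows of $u_{j,k},v_{j,k},u_{j,k-1},\dots,v_{j,1}$ show in turn that
$v_{j,k},u_{j,k-1},v_{j,k-1},\dots,u_0$ vanish. There is at least one
such $j$, so $u_0=0$. Let $\xi_j=0$. Then $(\mu^2-h^2)u_{j,h}=0$ for
$1\le h\le k$; for $j=1$ in Case H we have instead
$(\mu^2-(h+1)^2)u_{1,h}=0$ for $1\le h<k$, and $u_{1,k}=0$. So at most
one of $u_{j,1},\dots,u_{j,k}$ is nonzero. Their sum $z_{n+j}$ is zero,
and hence all vanish. Thus $u=0$ and $v=Xu/\mu=0$.

Suppose $\mu=0$. Then $Xu=0$, and pairing the last equation of
\eqref{eig} with $u$ gives $\xi_n|u_{n,k}|^2=0$. In Case H with
$\xi_1=0$ we have $n\ge2$, and $B\phi=0$ gives $u_{1,k}=u_{2,1}=0$, so
that $u=0$. Otherwise $u_{j,h}=\theta_j^hu_0$. If $u_0\ne0$, then
$\theta_{j+1}=\theta_j^k$ for $j<n$ and $\xi_n\theta_n^{2k}=0$. This
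forces $\theta=0$, which is impossible. Hence $u=0$ in all cases, and
\eqref{eig} gives $y=0$ and $v=0$.

\smallskip\noindent
{\bf Step 3: a weakly damped eigenvector.}\ \ Separating the variable
$u_0$, write
\[
H=\begin{pmatrix}0&g^T\\g&H'\end{pmatrix}.
\]
The vector $g$ is polynomial in $\theta$. We claim that $(H')^{-1}$ is
polynomial in $\theta$ as well. The constant substitution
$y_\nu\mapsto y_\nu-z_\nu e_1$ makes $H'$ congruent to the direct sum of
copies of $T^{-1}$ and of the matrix
\[
\begin{pmatrix}\xi_nP&Y^T\\Y&0\end{pmatrix},\quad\text{whose inverse is}
\quad
\begin{pmatrix}0&Y^{-1}\\Y^{-T}&-\xi_nY^{-T}PY^{-1}\end{pmatrix}.
\]
Here $P=e_{n,k}e_{n,k}^T$, and $Y$ is $X$ without the column of $u_0$.
The matrix $Y$ is bidiagonal, and $Y^{-1}$ is polynomial in $\theta$.
The factor $\xi_n$ equals $\theta_n$, unless $n=1$ in Case H. There
$\xi_n=1/\theta_1$ and $Y^{-1}$ is divisible by $\theta_1$. This proves
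the claim.

Consequently
\[
\phi(\theta,\mu)=\big(1,\ -(I-\mu(H')^{-1})^{-1}(H')^{-1}g\big)
\]
is real analytic near $(\theta,\mu)=0$. For $\theta_1\neq0$ it satisfies
$(H-\mu)\phi=(G,0)$, where $G=-\mu-g^T(H'-\mu)^{-1}g$ is also analytic
near $0$. We have $\partial_\mu G=-|\phi|^2\le-1$. At $\mu=0$ we have
$u_{j,h}=\theta_j^h$ and $y_\nu=-z_\nu e_1$. Therefore
\begin{gather*}
G(\theta,0)=\phi\cdot H\phi=\xi_n\theta_n^{2k}=\theta_n^{2k\pm1},\\
G_j:=u_{j+1,1}-u_{j,k}=\theta_{j+1}-\theta_j^k+O(\mu)\qquad(j<n).
\end{gather*}
The Jacobian of $(G_1,\dots,G_{n-1},G)$ with respect to
$(\theta_2,\dots,\theta_n,\mu)$ is triangular and invertible at $0$. By
the implicit function theorem these $n$ functions vanish on a curve
through $0$ parametrized by $\theta_1$.

On this curve $|\mu|\le|\theta_n|^{2k-1}$ and
$|\theta_{j+1}|\le|\theta_j|^k+C|\mu|$. For small $\theta_1$, descending
induction on $j$ gives $C|\mu|\le|\theta_{j+1}|/2$ and
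$|\theta_{j+1}|\le2|\theta_j|^k\le|\theta_j|$. Hence
$|\mu|\le C|\theta_1|^{k^{n-1}(2k-1)}$. For $\theta_1\ne0$, the vector
$\phi$ is an eigenvector of $H$ with $|\phi|\ge1$. Since $T$ is
tridiagonal, the Neumann series for $y_\nu=-z_\nu(I-\mu T)^{-1}e_1$
gives $y_{\nu,l}=O(\mu^{l-1})$. Now \eqref{test} and $G_j=0$ yield
\[
\sigma\le C|\mu|^{2(l-1)}\le C|\theta_1|^{2d_0}.
\]
Finally, $r\asymp|\theta_1|$ in Case L and $r\asymp1/|\theta_1|$ in
Case H.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}\,{\rm(ii)}]
Let $m\ge40n$, and let $k=l$ be the largest even integer with
$8nk+4n\le m$. Then $k\ge4$ and $k\ge m/(16n)$, so that
$d_0\ge k^{n+1}\ge d$. Apply \eqref{real} to a model from Lemma
\ref{slow}. To ensure $\Ker(L)\ne\{0\}$, add the decoupled system
$w_t+\operatorname{div}z=0$, $z_t+\nabla w+z=0$. This uses
$8nk+n+3\le m$ equations. Fill up with copies of $w_t+w=0$. The result
satisfies (A) and (R), and it has $p_*\ge d$ in Case L and
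$q_*-p_*\ge d$ in Case H.

For $n=1$, the vector $y_2$ can be omitted, since $z_{n+j}$ was needed
only when $\xi_j=0$. The doubling can also be avoided. Let $U$ be the
diagonal matrix with entry $i^h$ at $u_{1,h}$ ($0\le h\le k$), entry
$i^{k+h-1}$ at $y_{1,h}$, and entry $i^{h-1}$ (Case L) or $i^h$ (Case H)
at $v_{1,h}$. Then $U$ commutes with $H^1$ and $B$. The matrix $T$
anticommutes with $\operatorname{diag}((-1)^h)$, so $(T^{-1})_{hh'}=0$
when $h-h'$ is even. It follows that $U^*H^0U$ is purely imaginary.
Hence $A^1=H^1$ and $L=B+iU^*H^0U$ define a real system with symbol
$U^*MU$. It satisfies (A), because $M(0)$ annihilates
$(u,0,-z_1e_1)$ for $u\in\Ker X(0)$. With $l=2k$ and
$k=\lfloor(m-1)/4\rfloor$, its size is $4k+1\le m$, and
$d_0=(2k-1)^2\ge(m-6)^2/4$. We fill up as before.
\end{proof}

\section{Decay structure for systems with constraint}

The Euler--Maxwell system carries constraints of the form
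$\sum_jQ^ju_{x_j}+Ru=0$; see \cite{UDK}. Put
$V_\xi=\Ker(i\sum_j\xi_jQ^j+R)$. We assume only that the constraint is
propagated, which follows from Condition (C) of \cite{UDK}.

\medskip\noindent
{\bf Condition (C$'$):}\ \ $M(\xi)V_\xi\subset V_\xi$ for all $\xi$.
\medskip

Let $\sigma_V(\xi)$ be the minimum of $1$ and the real parts of the
eigenvalues of $M(\xi)|_{V_\xi}$.

\begin{thm}[Decay property with constraint]
Assume {\rm(A)} and {\rm(C$'$)}. The estimate \eqref{point} holds for
all $\xi$ and all $\hat u_0(\xi)\in V_\xi$ if and only if
$\sigma_V\ge c\rho_{p,q}$. In this case \eqref{decay} holds for data
satisfying the constraint. Such a pair $(p,q)$ exists if and only if,
for each $\xi\ne0$, the space $V_\xi\cap\Ker(B)$ contains no eigenvector
of $H(\xi)$.
\end{thm}

\begin{proof}
The Hermitian part of $M(\xi)|_{V_\xi}$ is nonnegative. So \eqref{semi}
applies to this restriction and gives the first equivalence, and
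\eqref{decay} follows as in Section 2. As in \eqref{hautus}, the last
condition means that $\sigma_V(\xi)>0$ for $\xi\neq0$, and it is
therefore necessary. Assume it. The set of $(\xi,\lambda,\phi)$ with
$\phi\in V_\xi$, $|\phi|=1$ and $M(\xi)\phi=\lambda\phi$ is
semialgebraic, and it is compact over compact sets of $\xi$. Hence
$\sigma_V$ is semialgebraic and lower semicontinuous. Thus
$\min_{|\xi|=r}\sigma_V$ has a positive lower bound on compact subsets
of $(0,\infty)$ and behaves like a power of $r$ at both ends. This gives
$\sigma_V\ge c\rho_{p,q}$ for some $(p,q)$.
\end{proof}

\section{Application to systems of Timoshenko type}

We first illustrate the function $\eta$ on the dissipative Timoshenko
system
\[
w_{tt}-(w_x-\psi)_x=0,\qquad
\psi_{tt}-a^2\psi_{xx}-(w_x-\psi)+\gamma\psi_t=0,
\]
with $a,\gamma>0$ and $u=(w_x-\psi,w_t,a\psi_x,\psi_t)^T$. The
elementary symmetric functions of $\lambda_1,\dots,\lambda_4$ are real:
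\[
s_1=\gamma,\quad s_2=1+(1+a^2)\xi^2,\quad s_3=\gamma\xi^2,\quad
s_4=a^2\xi^4 .
\]
We have $\Delta:=\prod_{j<k}(\lambda_j+\lambda_k)
=s_1s_2s_3-s_3^2-s_1^2s_4=\gamma^2\xi^2$. The derivative of $\Delta$
under a common shift of the roots is
$\Delta'=2s_1(s_1s_3+s_2^2-4s_4)$. So \eqref{sum} becomes
\[
\frac1\eta=\frac{s_3}{2s_4}+\frac{\Delta'}{\Delta}
=\frac{\gamma}{2a^2\xi^2}
+\frac{2\{1+(2+2a^2+\gamma^2)\xi^2+(a^2-1)^2\xi^4\}}{\gamma\xi^2}.
\]
By Theorem \ref{T1},
$e^{-8\eta t}\le\|e^{-tM}\|\le27e^{-\eta t/4}$. This recovers the types
$(1,2)$ for $a\ne1$ and $(1,1)$ for $a=1$ found in \cite{IHK}, with
bounds that are uniform in $a$ and $\gamma$.

Next we treat Model I of \cite{UDK2}. Here $n=1$ and $m\ge6$, and the
nonzero entries of $A=A^1$ and $L$ are
\begin{equation}\label{modelI}
\begin{gathered}
A_{12}=A_{21}=1,\qquad A_{j-1,j}=A_{j,j-1}=a_j\ne0\quad(4\le j\le m),\\
L_{14}=-L_{41}=1,\qquad L_{mm}=\gamma>0 .
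\end{gathered}
\end{equation}
For even $m$, type $(m-3,m-2)$ was proved in \cite{UDK2}. For $m=6$ this
is the Timoshenko--Cattaneo system, whose optimal type was found by Mori
and Kawashima \cite{MK}. Let $J=(A_{jk})_{3\le j,k\le m}$.

\begin{thm}[Optimal type of the Timoshenko--Cattaneo family]
For every $m\ge6$, the system \eqref{modelI} has optimal type
$(m-4,m-3)$ if $\det(J-I)\ne0$, and $(m-4,m-4)$ if $\det(J-I)=0$.
\end{thm}

\begin{proof}
We estimate $\kappa$ at $\xi=r>0$. Multiply the first two unknowns by
$i$ and write $\mu=r\nu$. The equation in \eqref{kappa} becomes
\begin{gather}
\phi_1=\nu\phi_2,\qquad\phi_4=r(\nu^2-1)\phi_2,\qquad
\nu\phi_3=a_4\phi_4,\label{I1}\\
\phi_1=r(\nu\phi_4-a_4\phi_3-a_5\phi_5),\label{I2}\\
a_j\phi_{j-1}=\nu\phi_j-a_{j+1}\phi_{j+1}\ \ (5\le j<m),\qquad
r(a_m\phi_{m-1}-\nu\phi_m)=f,\label{I3}
\end{gather}
with $f\in\C$ arbitrary. Put $\epsilon=|\phi_m|+|f|$, so that
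$\kappa\asymp\inf\epsilon^2/|\phi|^2$. If $|\mu|\ge\|H\|+1$, then
$|\phi|\le|f|$. For lower bounds we may thus assume $|\mu|\le C(1+r)$.

\smallskip\noindent
{\bf Step 1: $r\le1$.}\ \ By \eqref{I3},
\[
|\phi_j|\le C(1+|\nu|)^{m-1-j}\epsilon/r\le C\epsilon r^{4-m}
\qquad(4\le j<m).
\]
If $|\nu|\ge1/2$, then \eqref{I1} and \eqref{I2} bound $\phi_3$,
$\phi_1$ and $\phi_2$ in turn by $C\epsilon r^{4-m}$. If $|\nu|\le1/2$,
then $\phi_4,\phi_5=O(\epsilon/r)$ and $\phi_1,\phi_2=O(\epsilon/r^2)$.
Multiplying \eqref{I2} by $\phi_3/r$ and using
$\phi_1\phi_3=a_4\phi_2\phi_4$, we get
$|\phi_3|^2\le C|\phi_3|\epsilon/r+C\epsilon^2/r^4$. Thus
$\phi_3=O(\epsilon/r^2)$. Since $m\ge6$, both cases give
$\kappa\ge cr^{2(m-4)}$.

Conversely, $H(r)$ has an eigenvalue $\mu$ tending to $1$ as $r\to0$.
For a unit eigenvector we have $f=0$ and $\nu\asymp1/r$. Then \eqref{I3}
gives $|\phi_j|\le Cr|\phi_{j-1}|$ for $j=m,m-1,\dots,5$ in turn. Hence
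$\sigma\le Cr^{2(m-4)}$ by \eqref{test}.

\smallskip\noindent
{\bf Step 2: $r\ge1$.}\ \ Now $|\nu|\le C$, and $\phi_j=O(\epsilon)$ for
$j\ge4$. If $|\nu|\le1/2$, then \eqref{I1} and \eqref{I2} give
$|\phi|\le C\epsilon$. If $|\nu|\ge1/2$, they give $\phi_3=O(\epsilon)$
and $\phi_1,\phi_2=O(r\epsilon)$. So $\kappa\ge cr^{-2}$ in all cases.
With $\phi'=(\phi_3,\dots,\phi_m)$, the last $m-2$ equations read
\begin{equation}\label{I4}
r(J-\nu)\phi'+\phi_1e_4=fe_m .
\end{equation}

Let $\det(J-I)\ne0$. Since $H(r)/r\to A$ as $r\to\infty$, there are unit
eigenvectors with $\nu\to1$. For them \eqref{I4} gives $\phi'=O(1/r)$,
and so $\sigma\le Cr^{-2}$ by \eqref{test}.

Let $\det(J-I)=0$ and $|\nu|\ge1/2$, and let $\pm$ be the sign of $\nu$.
The matrix $J$ is tridiagonal with zero diagonal, so its spectrum is
symmetric, and there is a unit vector $\psi$ with $J\psi=\pm\psi$. We
have $\psi_4\ne0$, since otherwise $\psi_3=0$ and then $\psi=0$. Pairing
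\eqref{I4} with $\psi$ gives $|\phi_1|\le C(1+r|\nu\mp1|)\epsilon$. By
\eqref{I1}, $r|\nu\mp1||\phi_2|\le|\phi_4|\le C\epsilon$. Therefore
\[
\tfrac12|\phi_2|^2\le|\phi_1||\phi_2|\le C\epsilon|\phi_2|+C\epsilon^2 .
\]
Hence $|\phi|\le C\epsilon$ and $\kappa\ge c$. The theorem now follows
from \eqref{comp}.
\end{proof}

\end{document}
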